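\documentclass[nofootinbib,prd,onecolumn,showkeys]{revtex4-1}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Shear--free fluid spheres of vanishing complexity admitting a conformal Killing vector: General solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain by quadratures all shear--free, spherically symmetric, heat conducting fluids with vanishing complexity factor that admit a conformal Killing vector (CKV). The CKV may have any orientation and need not preserve the flow lines. The class contains the eleven models of Herrera, Di Prisco and Ospino, none of which has a regular center. We determine exactly which of its members have one. We then prove that every compact portion of a timelike spherically symmetric hypersurface in a Vaidya spacetime bounds a regular member, so that the luminosity and the radius of the star may both be prescribed. In general this requires a CKV that is neither parallel nor orthogonal to the four--velocity. For adiabatic fluids with $\mu+P_r\neq0$ and a proper inheriting CKV, the shear is shown to vanish automatically. Finally, we construct regular, non conformally flat stars that satisfy the weak, dominant and strong energy conditions until all their mass has been radiated.
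\end{abstract}
\keywords{Relativistic fluids, spherical sources, conformal motions, interior solutions.}
\maketitle

\section{Introduction}

This paper has two aims. The first is to replace the known particular solutions for fluid spheres of vanishing complexity with a conformal Killing vector (CKV) by a general solution. The second is to decide which of these solutions describe a whole star, from its center to a radiating surface.

A CKV generalizes a homothety, which is the relativistic form of self--similarity \cite{CT}. It has long been used to integrate the field equations for anisotropic fluids \cite{H84,ColT}. On the geometric side, Tupper, Keane and Carot \cite{TKC} classified the conformal algebras of spherically symmetric spacetimes, without reference to a fluid. Moopanar and Maharaj \cite{MM} reduced the problem for shear--free fluids to a system of integrability conditions. They solved this system for inheriting CKVs, that is, for those which map flow lines to flow lines.

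Herrera, Di Prisco and Ospino \cite{HDO} combined a CKV with the vanishing of the complexity factor $Y_{TF}$ \cite{c1,c2}. They took the CKV parallel or orthogonal to the four--velocity. By special choices of the remaining functions and parameters they found eleven models. All eleven are shear--free, and none is regular at the center. The scheme has since been applied to modified gravity \cite{mod} and to stars of zero total mass \cite{ghost}.

Radiating models with $Y_{TF}=0$ have also been studied without assuming a CKV \cite{qh,BGM}; a recent account is given in the introduction of \cite{Gov}. Regular examples are known among the conformally flat stars \cite{BDB,HLSW,PGL}. The separable models of \cite{OSK} may also be regular, and their CKV is parallel to the four--velocity. We know of no general solution for a CKV of arbitrary orientation.

Here we prove the following.
\begin{enumerate}
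\item All shear--free fluids with $Y_{TF}=0$ and a CKV are given by quadratures, in terms of one function $F(y)$ and free functions of time (Theorem \ref{t1}). The eleven models of \cite{HDO} belong to the subcase where $F$ is a polynomial of degree at most two.
\item Without dissipation, a proper inheriting CKV forces the shear to vanish wherever $\mu+P_r\neq0$, and the shear--free solutions form two explicit families (Theorem \ref{t2}). With dissipation and shear, the orthogonal case of \cite{HDO} reduces to the heat equation.
\item Regularity at the center is characterized by the behavior of $F$ at infinity and of two radial functions at the center (Theorem \ref{t3}).
\item The mass and the radius of the star may be prescribed as functions of retarded time, and a regular interior still exists (Theorem \ref{t4}). Prescribing the luminosity was suggested in \cite{HDO} as a way to obtain further models.
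\item There are regular, non conformally flat stars with a non--inheriting CKV that satisfy the energy conditions throughout their evolution (Theorem \ref{t5}).
\end{enumerate}

Sections II--IV collect the equations, and the solutions are derived in Section V. The last section discusses their scope. Two calculations are left to the appendices.

\section{The metric, the source and relevant equations and variables}

We follow the conventions of \cite{HDO}, but call the comoving radial coordinate $x$. All functions are smooth. The line element and the source are
\begin{eqnarray}
ds^2&=&-A^2dt^2+B^2dx^2+R^2d\Omega^2,\\
T_{\alpha\beta}&=&(\mu+P_\bot)V_\alpha V_\beta+P_\bot g_{\alpha\beta}+\Pi K_\alpha K_\beta+q(V_\alpha K_\beta+K_\alpha V_\beta).
\end{eqnarray}
Here $V=A^{-1}\partial_t$, $K=B^{-1}\partial_x$ and $\Pi=P_r-P_\bot$. No equation of state is imposed. A dot denotes $\partial_t$, a prime denotes $\partial_x$, and $D_T=A^{-1}\partial_t$. The acceleration, the shear, the areal velocity and the mass function are given by
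\begin{equation}
a=\frac{A'}{AB},\quad \sigma=\frac1A\left(\frac{\dot B}{B}-\frac{\dot R}{R}\right),\quad U=D_TR,\quad \frac{2m}{R}=1+U^2-E^2,\quad E\equiv\frac{R'}{B}.
\end{equation}

It is convenient to factor out the areal radius. With $W=1/R$, $N=A/R$ and $L=B/R$,
\begin{equation}
ds^2=W^{-2}(\gamma+d\Omega^2),\qquad \gamma=-N^2dt^2+L^2dx^2. \label{gam}
\end{equation}
The vectors $e_0=N^{-1}\partial_t$ and $e_1=L^{-1}\partial_x$ are orthonormal for $\gamma$. Put $\hat a=e_1\ln N$ and $\hat\sigma=e_0\ln L=R\sigma$. Then
\begin{equation}
[e_0,e_1]=\hat a e_0-\hat\sigma e_1,\qquad k=e_0\hat\sigma+\hat\sigma^2-e_1\hat a-\hat a^2, \label{comm}
\end{equation}
where $k$ is the Gaussian curvature of $\gamma$.

\subsection{The Weyl tensor and the complexity factor}

The complexity factor is $Y_{TF}={\cal E}-4\pi\Pi$, where ${\cal E}$ is the scalar that determines the electric part of the Weyl tensor \cite{c2}. Let $\nabla$ be the connection of $\gamma$, and define $S=\nabla\nabla W+kW\gamma$. Its frame components are
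\begin{eqnarray}
S_{00}&=&e_0e_0W-\hat a\,e_1W-kW,\nonumber\\
S_{11}&=&e_1e_1W-\hat\sigma e_0W+kW,\label{S}\\
S_{01}&=&e_1e_0W-\hat\sigma e_1W=e_0e_1W-\hat a\,e_0W.\nonumber
\end{eqnarray}
The field equations give (Appendix A)
\begin{equation}
Y_{TF}=-WS_{11},\quad 4\pi q=-WS_{01},\quad 4\pi(\mu+P_r)=W(S_{00}+S_{11}),\quad 2{\cal E}=-W^2(1+k). \label{fe}
\end{equation}
Thus, for given $\gamma$ and flow lines, \emph{the condition $Y_{TF}=0$ is linear in $1/R$}.

\subsection{The exterior spacetime and junction conditions}

Outside the comoving boundary $\Sigma$ we take the Vaidya metric
\begin{equation}
ds^2=-\left[1-\frac{2M(v)}{\rho}\right]dv^2-2\,dv\,d\rho+\rho^2d\Omega^2,
\end{equation}
whose luminosity at infinity is $-dM/dv$. Let $\Sigma$ be the timelike hypersurface $\rho=R_\Sigma(v)$, with proper time $\tau$. Its induced metric is $-d\tau^2+R_\Sigma^2d\Omega^2$. Its second fundamental form is determined by the outward normal derivative $E_\Sigma$ of $\rho$ and by the acceleration $a_\Sigma$ of its radial world lines. With $\zeta=d\tau/dv$, one has \cite{San}
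\begin{equation}
\zeta^2=1-\frac{2M}{R_\Sigma}+2\frac{dR_\Sigma}{dv},\qquad E_\Sigma=\zeta-\frac{dR_\Sigma}{d\tau},\qquad a_\Sigma=\frac1\zeta\frac{d\zeta}{d\tau}+\frac{M}{\zeta R_\Sigma^2}. \label{ext}
\end{equation}
The Darmois conditions hold if and only if the interior functions $R,E,a$ equal $R_\Sigma,E_\Sigma,a_\Sigma$ on $\Sigma$, as functions of $\tau$. They imply the usual relations $m=M$ and $P_r=q$ on $\Sigma$.

\section{The transport equation}

For the temperature $T$ we use the truncated Israel--Stewart equation, as in \cite{HDO}. With conductivity ${\cal K}>0$ and relaxation time $\tau_{\rm rel}\ge0$, it reads
\begin{equation}
\tau_{\rm rel}D_Tq+q=-\frac{\cal K}{AB}(AT)'. \label{tr}
\end{equation}
If $q$ and $D_Tq$ are non--negative, then $AT$ does not increase outwards. A positive surface temperature then gives a positive temperature everywhere.

\section{The shear--free and quasi--homologous conditions}

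By (\ref{fe}), $Y_{TF}=0$ says that $e_1$ is a null direction of the quadratic form $S$. If heat flow is allowed, any metric for which $S$ has a spacelike null direction field is therefore a solution, for a suitable choice of $V$. A kinematical condition is needed to make the problem restrictive. We use $\sigma=0$. For $q=0$ and $R'\neq0$, this is equivalent to the quasi--homologous condition $U=\tilde a(t)R$ of \cite{qh}.

If $\sigma=0$, then $L=L(x)$ and we may set $L=1$. Writing $u=-k$, we have
\begin{equation}
ds^2=W^{-2}\left(-N^2dt^2+dx^2+d\Omega^2\right),\qquad u=\frac{N''}{N}. \label{sf}
\end{equation}
The condition $Y_{TF}=0$ now states that $N$ and $W$ both solve
\begin{equation}
w''=u\,w. \label{jac}
\end{equation}
This is the Jacobi equation along the curves $t={\rm const}$, which are geodesics of $\gamma$. The constancy in $x$ of the Wronskian of $N$ and $W$ is the familiar first integral $A'=c(t)BR$. With $H=U/R=-\dot W/N$ and $a=(N'W-NW')/N$, the physical variables are
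\begin{eqnarray}
8\pi\mu&=&3H^2+(1+2u)W^2-3W'^2,\nonumber\\
8\pi P_r&=&-2D_TH-3H^2-2aW'+W'^2-W^2,\label{phys}\\
8\pi\Pi&=&2{\cal E}=(u-1)W^2,\qquad 4\pi q=WH'.\nonumber
\end{eqnarray}

\section{Conformal motions: exact solutions}

A CKV satisfies ${\cal L}_\chi g=2\psi g$. It is proper if $\psi$ is not constant, and inheriting if ${\cal L}_\chi V=-\psi V$. We use the following local facts from \cite{TKC}.
\begin{itemize}
\item Where the Weyl tensor is nonzero, every CKV of (\ref{gam}) is the sum of a rotation and a Killing vector of $\gamma$.
\item Where the Weyl tensor vanishes identically, $\gamma$ has constant curvature.
\item The metric $\gamma$ has three independent Killing vectors if its curvature is constant, and at most one otherwise.
\end{itemize}
Hence no spacetime is lost by taking $\chi$ to be a Killing vector of $\gamma$, as we do from now on. Then $\psi=-\chi(\ln W)$, and $\chi$ is inheriting if and only if $[\chi,e_0]=0$, or equivalently $[\chi,e_1]=0$. Since $[\chi,e_i]$ is orthogonal to $e_i$, a CKV that is parallel or orthogonal to $V$ is always inheriting. We call any other CKV tilted.

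We first solve the shear--free problem and then turn to the adiabatic and orthogonal cases. After that we treat the center and the boundary, and we end with explicit models.

\subsection{$\sigma=0$; arbitrary $\chi^\alpha$}

In the coordinates (\ref{sf}) write $\chi=(J/N)\partial_t+p\,\partial_x$. The Killing equations of $\gamma$ are
\begin{equation}
p'=0,\qquad NJ'-N'J=\dot p,\qquad \dot J+pN'=0. \label{kil}
\end{equation}
They are equivalent to the integrability conditions of \cite{MM} for a radial CKV. The vector is inheriting exactly when $\dot p=0$.

We work near a point where $\chi\ne0$. By the last equation in (\ref{kil}) there is a function $y(t,x)$ with
\begin{equation}
y'=J,\qquad \dot y=-pN, \label{y}
\end{equation}
and $dy\neq0$. This is the standard potential of a Killing vector in two dimensions. Put $F=J^2-p^2$. Then $F'=2J'y'$, and by (\ref{kil})
$$\dot F=-2pN'J-2p(NJ'-N'J)=2J'\dot y.$$
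Thus $dF=2J'dy$, so $F$ is a function of $y$ alone, and
\begin{equation}
y'^2=F(y)+p(t)^2,\qquad y''=\tfrac12F_y. \label{ode}
\end{equation}
Differentiate the last two equations in (\ref{kil}) with respect to $x$ and use (\ref{ode}). This gives
$$J\left(N''-\tfrac12F_{yy}N\right)=p\left(N''-\tfrac12F_{yy}N\right)=0.$$
Since $J$ and $p$ do not both vanish,
\begin{equation}
u=\tfrac12F_{yy}(y). \label{u}
\end{equation}

Choose the origin of $x$ and rescale $t$ so that $N(t,0)=1$. Put $\kappa(t)=N'(t,0)$, and let $y_0,J_0$ be the values of $y,J$ at $x=0$. Equations (\ref{kil})--(\ref{ode}) give
\begin{equation}
\dot y_0=-p,\qquad \dot p=\tfrac12F_y(y_0)-\kappa J_0,\qquad \dot J_0=-\kappa p,\qquad J_0^2=F(y_0)+p^2. \label{bs}
\end{equation}
The last relation is preserved by the first three.

Conversely, take any $F$ and $\kappa$, and any solution of (\ref{bs}) with $(J_0,p)\neq(0,0)$. Let $y$ solve $y''=F_y/2$ with data $(y_0,J_0)$ at $x=0$. Define $u$ by (\ref{u}), and let $N$ solve (\ref{jac}) with data $(1,\kappa)$. Both $\dot y$ and $J=y'$ solve (\ref{jac}). The data of $\dot y$ are $-p(1,\kappa)$, so $\dot y=-pN$ and hence $\dot J=-pN'$. The Wronskian $NJ'-N'J$ does not depend on $x$, and it equals $\dot p$ at $x=0$. Thus (\ref{kil}) holds.

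So far $W$ has been arbitrary. The condition $Y_{TF}=0$ requires it to solve (\ref{jac}), of which we already know the solution $J$. Where $J\neq0$, reduction of order gives
\begin{equation}
W=J\,[f(t)+g(t)I],\qquad I'=J^{-2}. \label{W}
\end{equation}
We have obtained the following result.

\begin{theorem}\label{t1}
Near a point where $\chi\neq0$, the shear--free solutions with $Y_{TF}=0$ and a CKV are exactly the metrics (\ref{sf}) constructed above from $F$, $\kappa$, a solution of (\ref{bs}), and a positive solution $W$ of (\ref{jac}). Near each point of an open dense set, one of the following holds.

(a) The CKV is parallel to $V$. Then $N=N(x)$ is arbitrary and $W=N[f(t)+g(t)\int dx/N^2]$.

(b) The CKV is orthogonal to $V$. Then $N=1$ and $W=f(t)+g(t)x$.

(c) The CKV is tilted. Then, with $J=\pm\sqrt{F(y)+p(t)^2}$,
\begin{equation}
x=c(t)+\int^y\frac{dy}{J},\qquad I=\int^y\frac{dy}{J^3},\qquad N=J\left(\frac{\dot c}{p}-\dot p\,I\right),\qquad W=J(f+gI). \label{gen}
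\end{equation}
The integrals are taken at fixed $t$ from a common constant lower limit. The functions $F(y)$, $p(t)$, $c(t)$, $f(t)$ and $g(t)$ are arbitrary, subject to $pJ\neq0$, $N>0$ and $W>0$.
\end{theorem}

Cases (a) and (b) are (\ref{kil}) with $p\equiv0$ and $J\equiv0$ respectively, after a rescaling of $t$. In case (c) the formula for $x$ integrates (\ref{ode}). Its time derivative at fixed $x$ is $0=\dot c+\dot y/J-p\dot pI$, which gives $N=-\dot y/p$. For the converse in (c), differentiating $y'^2=F+p^2$ with respect to $t$ yields $NJ'-N'J=\dot p$, and $\dot J=-pN'$ is immediate.

The models of \cite{HDO} are now easy to locate. Models I--VII, IX and X have constant $N$, so $u=0$. Model VIII has $N\propto e^{-x/2}$, so $u=1/4$. Model XI has $N\propto e^x$, so $u=1$. In all of them $F_{yy}$ is constant.

\subsection{$q=0$}

We first drop the assumption $\sigma=0$. Suppose that $q=Y_{TF}=0$, and put $\omega=4\pi(\mu+P_r)R^2$. Then $S_{01}=S_{11}=0$ and $S_{00}=\omega W$. The integrability conditions of these equations are (Appendix B)
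\begin{equation}
\hat\sigma\,\omega=e_0k,\qquad e_1\omega+\omega\,(\hat a+e_1\ln W)=-e_1k. \label{cod}
\end{equation}

Let $\chi$ be inheriting, and call a function invariant if $\chi$ annihilates it. The functions $\hat a$, $\hat\sigma$ and $k$ are invariant, and $e_0,e_1$ map invariant functions to invariant functions. Suppose $\hat\sigma\omega\neq0$. The first equation in (\ref{cod}) shows that $\omega$ is invariant. The second then shows that $e_1\ln W$ is invariant. Finally, $S_{11}=0$ reads
$$\hat\sigma\,e_0\ln W=e_1e_1\ln W+(e_1\ln W)^2+k,$$
so $e_0\ln W$ is invariant too. Therefore $e_i\psi=-\chi(e_i\ln W)=0$, and $\psi$ is constant.

Now let $\sigma=0$ on a coordinate rectangle. By (\ref{phys}), $q=0$ means $\dot W=-H(t)N$. Hence $\dot W''=u\dot W$. Comparing with the time derivative of $W''=uW$ gives $\dot u=0$. If $w_1(x),w_2(x)$ form a basis of solutions of (\ref{jac}), then
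\begin{equation}
W=f_1(t)w_1+f_2(t)w_2,\qquad N=n_1(t)w_1+n_2(t)w_2,\qquad \dot f_i=-H(t)\,n_i. \label{ad}
\end{equation}
Conversely, (\ref{ad}) gives $q=\sigma=Y_{TF}=0$ for any $u(x)$.

A Killing vector of $\gamma$ preserves its curvature, so $p(t)u'(x)=0$. If $u$ is not constant, then $p\equiv0$ and we are in case (a). There $H=-\dot f-\dot g\int dx/N^2$, so $q=0$ means $\dot g=0$. This proves the following.

\begin{theorem}\label{t2}
Let $q=Y_{TF}=0$.

(i) An inheriting CKV has constant $\psi$ on every connected open set where $\sigma(\mu+P_r)\neq0$.

(ii) The shear--free solutions are given by (\ref{ad}). They admit a CKV in exactly two cases. In the first, $N=N(x)$ and $W=N[f(t)+g\int dx/N^2]$ with constant $g$, and the CKV is parallel to $V$. In the second, $u$ is constant, $w_1$ and $w_2$ are elementary, and there are three independent radial CKVs.
\end{theorem}

In particular, the quasi--homologous condition used for the adiabatic models of \cite{HDO} is automatic wherever their CKV is proper and $\mu+P_r\neq0$.

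\subsection{$\chi_\alpha V^\alpha=0$; $\sigma\neq0$}

For an orthogonal CKV the coordinates can be chosen so that $N=1$ and $L=L(t)$ \cite{HDO}. Then $k=\ddot L/L$, and $Y_{TF}=0$ becomes
\begin{equation}
W''=L(\dot L\dot W-\ddot LW).
\end{equation}
In \cite{HDO} this condition was solved by setting each side to zero, but that is not necessary. Since $\sigma\neq0$ means $\dot L\neq0$, we may put $W=\dot L\,w$ and $\vartheta=\int dt/(L\dot L)$. The condition becomes
\begin{equation}
\partial_\vartheta w=w''. \label{heat}
\end{equation}
The shearing solutions with an orthogonal CKV are therefore given by an arbitrary $L(t)$ and an arbitrary solution of the heat equation with $\dot Lw>0$. A parallel CKV implies $\sigma=0$. So (\ref{heat}) and Theorem \ref{t1} together cover all four cases of \cite{HDO} under the sole further condition $Y_{TF}=0$.

\subsection{The center}

An orthogonal CKV gives $N'=0$, that is, $aR=E$. At a regular center $aR\to0$ and $E\to1$. Thus an orthogonal CKV excludes a regular center, whatever the shear or the complexity.

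For $\sigma=0$ put $r=e^x$, ${\cal N}=rN$ and ${\cal W}=rW$. Then
$$ds^2={\cal W}^{-2}\left(-{\cal N}^2dt^2+dr^2+r^2d\Omega^2\right).$$
We call the center regular if ${\cal N}$ and ${\cal W}$ extend to $r=0$ as smooth positive functions of $(t,r^2)$. The metric is then smooth in the associated Cartesian coordinates, and $u\to1$ as $r\to0$. This already excludes models I--X of \cite{HDO}. Model XI is excluded because it has ${\cal N}\propto r^2$.

Suppose that the center is regular. By (\ref{kil}),
$$\frac JN=n(t)+\dot p\int_0^r\frac{r\,dr}{{\cal N}^2}.$$
So $\chi=(J/N)\partial_t+p\,r\partial_r$ is smooth at the center. If $n$ vanished on an interval, we would have $J=O(r)$ and $\dot J=O(r)$ there. Then $\dot J+pN'=0$ would force $p=0$, and hence $\chi=0$. Thus $n\neq0$ on an open dense set of times.

Near such a time, reverse $\chi$ if necessary so that $n<0$. Then $J=j(t,r^2)/r$, with $j$ smooth and $j(t,0)<0$. Integrating $y'=J$ gives $y=Y(t,r^2)/r+c_1(t)$, with $Y$ smooth and $Y(t,0)=-j(t,0)$. Since $r\dot y=-p{\cal N}$ is smooth in $r^2$, the function $c_1$ is constant, and we set it to zero. Now
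$$F-y^2=\frac{j^2-Y^2}{r^2}-p^2$$
is smooth in $r^2$, and hence in $y^{-2}=r^2/Y^2$. Therefore
\begin{equation}
F(y)=y^2+\Phi(y^{-2})\quad\mbox{for large }y,\qquad \Phi\mbox{ smooth up to }0. \label{reg}
\end{equation}

Conversely, assume (\ref{reg}), and let $y\to+\infty$ as $x\to-\infty$. With $\eta=1/y$, equation (\ref{ode}) gives at fixed $t$
$$dx=\frac{d\eta}{\eta\sqrt{1+\eta^2[\Phi(\eta^2)+p^2]}}.$$
So $r^2=\eta^2e^{G(t,\eta^2)}$ with $G$ smooth. Inverting, we get $y=Y(t,r^2)/r$ and $J=j(t,r^2)/r$, where $j(t,0)=-Y(t,0)<0$. The function $I=\int_0^r r\,dr/j^2$ is smooth in $(t,r^2)$ and vanishes at $r=0$.

Every solution of (\ref{jac}) has the form $w=J(f+gI)$. Hence $rw$ is smooth in $(t,r^2)$. It vanishes at $r=0$ only if $f=0$, and in that case $w\to0$. Applying this to $N$ and $W$ completes the proof of the next statement.

\begin{theorem}\label{t3}
Consider a solution given by Theorem \ref{t1}. If its center is regular, then $\chi$ is smooth there and is nonzero there for an open dense set of times. At those times, up to the sign of $\chi$ and a constant shift of $y$, we have $y\to+\infty$ at the center and (\ref{reg}) holds.

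Conversely, suppose that (\ref{reg}) holds and that $y\to+\infty$ as $r\to0$. Then the center is regular if and only if, at each time, neither of the positive functions $N$ and $W$ tends to zero as $r\to0$.
\end{theorem}

In the second case of Theorem \ref{t2}(ii), a regular center forces $u=1$. By (\ref{phys}) the star is then a conformally flat perfect fluid of uniform density, so it belongs to Stephani's class \cite{Ste}. Consequently, a regular shear--free star with $Y_{TF}=0$ and a tilted CKV must be conformally flat or conduct heat.

\subsection{Prescribed exterior}

The condition $P_r=q$ on $\Sigma$ is usually treated as a differential equation for the interior. Ivanov \cite{Iv} simplified it by using $U+E$ as a generating function. We instead take the exterior as given, and ask whether the interior can be continued up to a regular center.

Let $M(v)$ and a timelike hypersurface $\Sigma$ be given. Place $\Sigma$ at $x=0$ and define $t$ by $dt=d\tau/R_\Sigma$. In the metric (\ref{sf}) we have $E=-W'/W$ and $aR-E=N'/N$. The Darmois conditions are therefore exactly the Cauchy data
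\begin{equation}
N=1,\qquad N'=\kappa\equiv a_\Sigma R_\Sigma-E_\Sigma,\qquad W=\frac1{R_\Sigma},\qquad W'=-\frac{E_\Sigma}{R_\Sigma}\qquad\mbox{at }x=0. \label{cd}
\end{equation}
A parallel CKV requires $\kappa$ to be constant, and an orthogonal one requires $\kappa=0$. The two orientations of \cite{HDO} thus allow only special exteriors. The next result shows that tilted CKVs remove this restriction.

\begin{theorem}\label{t4}
(i) Let $0<\nu\le1$. Let $F$ be positive on the real line and satisfy (\ref{reg}), with $F_{yy}$ bounded and $F_{yy}\ge2\nu^2$. Suppose that
\begin{equation}
E_\Sigma>-\nu,\qquad a_\Sigma R_\Sigma-E_\Sigma<\nu \label{cond}
\end{equation}
on a time interval, finite or infinite. Then, for any values of $y_0$ and $p$ at one instant, $\Sigma$ bounds on that whole interval a solution of Theorem \ref{t1} with this $F$. The solution satisfies the Darmois conditions and has a regular center.

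(ii) On a compact time interval no inequality is needed. Every timelike spherically symmetric hypersurface of any Vaidya spacetime bounds such a regular solution, for a suitable $F$.
\end{theorem}

To prove (i), solve (\ref{bs}) with $J_0=-\sqrt{F+p^2}$ initially. The right--hand sides grow at most linearly in $(y_0,p,J_0)$, so the solution exists on the whole interval. Also $J_0<0$ throughout, because $F>0$.

Construct $y$, $N$ and $W$ as in Section V A, with the data (\ref{cd}), and put $\ell=-x\ge0$. The function $y$ exists for all $\ell$, because $F_y$ grows at most linearly. It tends to $+\infty$, because $\partial_\ell y=\sqrt{F+p^2}\ge\sqrt{\min F}>0$.

By (\ref{cond}), the functions
\begin{equation}
N_\nu=\cosh\nu\ell-\frac\kappa\nu\sinh\nu\ell,\qquad W_\nu=\frac1{R_\Sigma}\left(\cosh\nu\ell+\frac{E_\Sigma}\nu\sinh\nu\ell\right) \label{cmp}
\end{equation}
are positive and tend to infinity. They have the same Cauchy data as $N$ and $W$. As long as $N>0$,
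$$\partial_\ell(N_\nu\partial_\ell N-N\partial_\ell N_\nu)=(u-\nu^2)NN_\nu\ge0,$$
so $N/N_\nu$ does not decrease. Hence $N\ge N_\nu$ for all $\ell$, and likewise $W\ge W_\nu$. By Theorem \ref{t3} the center is regular.

To prove (ii), choose $\nu\ge1$ so large that (\ref{cond}) holds on the compact interval. Carry out the construction with $F=1+\nu^2y^2$. Then $N=N_\nu$ and $W=W_\nu$. By compactness there is an $\ell_1$ such that both are increasing at $\ell=\ell_1$, for all $t$.

Let $y_1>0$ exceed every value taken by $y$ for $0\le\ell\le\ell_1$. Modify $F$ for $y>y_1$ so that it stays smooth and convex, and equals $y^2+{\rm const}$ for large $y$. This is possible because $F_y$ can be continued from $2\nu^2y$ to $2y$ as a non--decreasing function. Nothing changes for $\ell\le\ell_1$. For $\ell>\ell_1$ we have $u\ge0$, so $N$ and $W$ stay positive and increasing. Theorem \ref{t3} applies again, and the proof is complete.

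As a check, take $F=y^2+1$. Then $N$ and $W$ equal (\ref{cmp}) with $\nu=1$, so (\ref{cond}) is also necessary. For a static surface in the Schwarzschild spacetime, $\kappa=(1-3E_\Sigma^2)/(2E_\Sigma)$, and (\ref{cond}) becomes the Buchdahl bound $2M/R_\Sigma<8/9$.

Taking instead $M=0$ and constant $R_\Sigma$ gives $E_\Sigma=1$ and $\kappa=-1$, so (\ref{cond}) holds. Any $F$ allowed in (i) with $F_{yy}\neq2$ at large $y$ then gives a non conformally flat ``ghost'' star. Unlike models IV, V, IX and X of \cite{HDO}, it is regular at the center.

\subsection{An elementary family satisfying the energy conditions}

Take
\begin{equation}
F=y^2+c_0+\frac{b}{y^2},\qquad u=1+\frac{3b}{y^4}, \label{Fb}
\end{equation}
with constants $c_0$ and $b$. Equation (\ref{ode}) becomes $y''=y-b/y^3$, which is Pinney's equation \cite{Pin}. For $z=y^2$ it gives $z'^2=4[z^2+(c_0+p^2)z+b]$. The solution is
\begin{equation}
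y^2=\frac Z{r^2},\qquad Z=z_0+z_1r^2+z_2r^4,\qquad z_1=-\frac{c_0+p^2}2,\qquad z_1^2-4z_0z_2=b. \label{Z}
\end{equation}
Varying the $z_i$ at fixed $b$ produces the two--dimensional solution space of (\ref{jac}). Its elements are
\begin{equation}
\frac{h_0+h_1r^2+h_2r^4}{r\sqrt Z},\qquad z_1h_1=2(z_0h_2+z_2h_0). \label{poly}
\end{equation}
Let $h_N$ and $h_W$ be the numerators in (\ref{poly}) that correspond to $N$ and $W$. Then the metric is rational in $r$:
\begin{equation}
ds^2=\frac{-h_N^2dt^2+Z\,(dr^2+r^2d\Omega^2)}{h_W^2},\qquad \dot Z=-2p\,h_N,\qquad {\cal E}=4\pi\Pi=\frac{3b\,r^2h_W^2}{2Z^3}. \label{rat}
\end{equation}

We match it to the exterior
\begin{equation}
M=-\frac{5v}{512},\qquad R_\Sigma=-\frac v{16},\qquad v<0. \label{ex}
\end{equation}
By (\ref{ext}), $\zeta=3/4$, $U_\Sigma=-1/12$, $E_\Sigma=5/6$ and $a_\Sigma R_\Sigma=5/24$. Thus $\kappa=-5/8$ and $R_\Sigma\propto e^{-t/12}$, with $t$ ranging over the real line. We choose $c_0=39$ and solve (\ref{bs}) with $y_0(0)=5$, $p(0)=\epsilon$ and $J_0<0$.

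For $b=\epsilon=0$ the solution is the equilibrium $(y_0,p,J_0)=(5,0,-8)$, and
$$Z=\frac{(13-3r^2)^2}{4},\qquad {\cal N}=\frac{13+3r^2}{16},\qquad {\cal W}=\frac{11+r^2}{12R_\Sigma}.$$
This is a conformally flat, horizon--free collapse of a known type \cite{BDB,BCD}. Put
$$\beta=\frac{4(11+r^2)}{3(13+3r^2)}.$$
On $0\le r\le1$ it decreases from $44/39$ to $1$, with $d\beta/d(r^2)<0$. We have $H=-\beta/(12R_\Sigma)$, and (\ref{phys}) gives $P_r=P_\bot=P$ with
\begin{equation}
8\pi R_\Sigma^2\mu=\frac{\beta^2}{48}+\frac{11}{12},\qquad 8\pi R_\Sigma^2P=\frac{138\beta-\beta^2-132}{144},\qquad 8\pi R_\Sigma^2q=\frac{5r\beta}{9(13+3r^2)}. \label{bg}
\end{equation}
At $r=1$ the last two expressions both equal $5/144$, as the matching requires. On $0\le r\le1$ the first is at least $15/16$, the second lies in $[5/144,1/6)$, and the third is below $1/20$. Hence, for $0\le r\le1$,
\begin{equation}
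0<P_r,P_\bot<\frac\mu5,\qquad q<\frac\mu{10},\qquad \frac qr>0,\qquad \frac{\dot q}r>0,\qquad \frac{\partial\mu}{\partial(r^2)},\ \frac{\partial P_r}{\partial(r^2)},\ \frac{\partial P_\bot}{\partial(r^2)}<0. \label{ineq}
\end{equation}

These inequalities imply the energy conditions. With $\Delta=[(\mu+P_r)^2-4q^2]^{1/2}>0$, the tensor $T_{\alpha\beta}$ is diagonalizable. Its principal density and radial pressure are
$$\bar\mu=\tfrac12(\mu-P_r+\Delta)\ge\mu-q,\qquad \bar P=\tfrac12(P_r-\mu+\Delta).$$
Then $\bar\mu-\bar P=\mu-P_r>0$, $\bar\mu+\bar P=\Delta>0$ and $\bar\mu>P_\bot>0$. The weak, dominant and strong energy conditions follow.

We now let $b$ and $\epsilon$ be small and nonzero, and show that (\ref{ineq}) persists for all time. Since $\kappa$ is constant, $C=\kappa y_0-J_0$ is conserved by (\ref{bs}), and
$$\ddot y_0=-\frac{39}{64}y_0+\frac58C+\frac b{y_0^3}.$$
As $(b,\epsilon)\to(0,0)$ we have $C\to39/8$. The potential of this equation therefore has a nondegenerate minimum close to $y_0=5$. The motion is a nonconstant periodic oscillation, and $(y_0,p)$ stays as close to $(5,0)$ as we wish for all $t$.

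The coefficients of $Z$ are fixed by (\ref{Z}) together with $z_0+z_1+z_2=y_0^2$ and $z_2-z_0=y_0J_0$. Those of $h_N$ and of $R_\Sigma h_W$ are fixed by (\ref{poly}) and (\ref{cd}). These linear systems are nonsingular, because a solution of (\ref{jac}) with zero Cauchy data vanishes. Consequently ${\cal N}$ and $R_\Sigma{\cal W}$ are smooth positive functions of $(r^2,b,y_0,p)$, for $0\le r\le1$ and $(b,y_0,p)$ near $(0,5,0)$.

A time derivative acts on these functions through the smooth vector field (\ref{bs}), which vanishes at $(0,5,0)$. It acts on $R_\Sigma$ as multiplication by $-1/12$. So each quantity in (\ref{ineq}), multiplied by $R_\Sigma^2$, is a continuous function of $(r^2,b,y_0,p)$. At $(0,5,0)$ it takes the value given by (\ref{bg}). The inequalities are strict and the range of $r$ is compact, so they hold in a fixed neighborhood of that point, and hence for all $t$.

It remains to identify the symmetry. For $b\neq0$ the Weyl tensor is nonzero for $r>0$, and $u$ is not constant. So $\chi$ is the only CKV, up to scale and rotations. It is not inheriting, because $\dot p\not\equiv0$.

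It is also proper. If $\psi$ were constant, we would have ${\cal L}_\chi S=-\psi S$. Differentiating $S(e_1,e_1)=0$ along $\chi$ would then give $S([\chi,e_1],e_1)=0$. But $[\chi,e_1]$ is a multiple of $e_0$, and $S_{01}\neq0$ for $r>0$. Hence $\chi$ would be inheriting, which it is not. We have proved the following.

\begin{theorem}\label{t5}
For all sufficiently small nonzero $b$ and $\epsilon$, the metric (\ref{rat}) describes a shear--free star with $Y_{TF}=0$ and a regular center, matched to (\ref{ex}) for all $v<0$. It is not conformally flat. Its only CKV, up to scale and rotations, is proper and non--inheriting. The inequalities (\ref{ineq}), and with them the weak, dominant and strong energy conditions, hold throughout the star at all times.
\end{theorem}

By (\ref{tr}) and (\ref{ineq}), the temperature is positive whenever its surface value is positive. The surface stays at $2M/R_\Sigma=5/16$. The evolution ends as $v\to0$, when all the mass has been radiated and the density diverges.

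\section{Discussion}

Once the areal radius is factored out, a CKV becomes a Killing vector of a two--dimensional metric, and $Y_{TF}=0$ becomes a linear equation for $1/R$. For shear--free motion the Killing vector itself supplies one solution of that equation. This is why the general solution (\ref{gen}) needs only quadratures.

The general solution also explains the defects of the earlier models. With an orthogonal CKV a regular center is impossible. With a parallel CKV it is possible, but the functions chosen in \cite{HDO} do not have the behavior required by Theorem \ref{t3}. Both orientations force $aR-E$ to be constant on the boundary. A tilted CKV brings in the additional function $p(t)$, and this is what allows both $M(v)$ and $R_\Sigma(v)$ to be prescribed.

We close with three remarks on the scope of the results.
\begin{enumerate}
\item Theorem \ref{t4} concerns regularity and matching. It does not assert energy conditions for an arbitrary exterior.
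\item Theorem \ref{t5} establishes the energy conditions for small $b$ and $\epsilon$, without an explicit bound on these parameters. As in \cite{HDO}, no equation of state is imposed.
\item Shearing fluids with a tilted CKV are not classified here. By Theorem \ref{t2}, an adiabatic example with $\mu+P_r\neq0$ must have a CKV that is non--inheriting or has constant $\psi$.
\end{enumerate}

\appendix
\section{Einstein equations}

The product metric $\hat g=\gamma+d\Omega^2$ has Ricci tensor $k\gamma+d\Omega^2$. Under the rescaling $g=W^{-2}\hat g$, the Ricci tensor changes by $2W^{-1}\nabla\nabla W$ plus a multiple of $\hat g$. The Hessian of $W$ has no angular components. Taking trace--free combinations of the Einstein equations, we obtain
$$4\pi q=-WS_{01},\qquad 4\pi(\mu+P_r)=W(S_{00}+S_{11}),\qquad 8\pi\Pi=2WS_{11}-W^2(1+k).$$

In terms of the original metric functions, the complexity factor is \cite{HDO}
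$$Y_{TF}=\frac1{A^2}\left[\frac{\ddot R}R-\frac{\ddot B}B+\frac{\dot A}A\left(\frac{\dot B}B-\frac{\dot R}R\right)\right]+\frac1{B^2}\left[\frac{A''}A-\frac{A'}A\left(\frac{B'}B+\frac{R'}R\right)\right].$$
Substitute $A=N/W$, $B=L/W$ and $R=1/W$. The two terms become
$$W\hat\sigma\,e_0W-W^2(e_0\hat\sigma+\hat\sigma^2)\qquad\mbox{and}\qquad W^2(e_1\hat a+\hat a^2)-We_1e_1W.$$
Their sum is $-WS_{11}$. The relation ${\cal E}=Y_{TF}+4\pi\Pi$ then completes (\ref{fe}).

For $B=R$, the $tt$ and $xx$ field equations read
$$8\pi\mu=3H^2-\frac1{R^2}\left(\frac{2R''}R-\frac{R'^2}{R^2}-1\right),\qquad 8\pi P_r=-\frac{2D_TU}R-H^2+\frac{2aE}R+\frac{E^2-1}{R^2}.$$
With $R=1/W$ and $W''=uW$, they give the first two lines of (\ref{phys}).

\section{Dynamical equations}

Write $W_i=e_iW$. The conditions $S_{01}=S_{11}=0$ and $S_{00}=\omega W$ are
$$e_1W_0=\hat\sigma W_1,\qquad e_0W_1=\hat aW_0,\qquad e_1W_1=\hat\sigma W_0-kW,\qquad e_0W_0=\hat aW_1+(k+\omega)W.$$
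Applying $[e_0,e_1]-\hat ae_0+\hat\sigma e_1=0$ to $W_1$ and to $W_0$ gives, respectively,
\begin{eqnarray*}
0&=&W_0(e_0\hat\sigma+\hat\sigma^2-e_1\hat a-\hat a^2-k)+W(\hat\sigma\omega-e_0k),\\
0&=&W_1(e_0\hat\sigma+\hat\sigma^2-e_1\hat a-\hat a^2-k)-e_1(\omega W)-\hat a\omega W-We_1k.
\end{eqnarray*}
The first bracket in each line vanishes by (\ref{comm}). What remains is (\ref{cod}).

\end{document}
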